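# Worst-Case Errors from Random Numbers in Simulations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how large an error a pseudorandom number generator can cause in a Monte Carlo simulation when its correlations begin only beyond $p$ successive numbers. Our first result bounds the error of any finite-state simulation in terms of its memory, its spectral gap and $p$, and cannot be improved by a factor of two. The second gives the exact worst case at large $p$. It is asymptotic to $\Gamma/\sqrt p$, where $\Gamma$ is computed from replicas driven by the same numbers, and it is exponentially small if $\Gamma=0$. For the Ising model on an $L\times L$ lattice we prove that $p\gg L^2$ suffices for random single-spin updates at every temperature, and $p\gg L^4$ for the Wolff algorithm. We also find the worst-case Wolff error in the magnetization.

---

Monte Carlo (MC) simulations are driven by pseudorandom numbers (PRN's), which are necessarily correlated. A well-known consequence is the failure of generalized feedback shift register (GFSR) generators in Ising simulations with the Wolff algorithm [1, 2]. Vattulainen, Ala-Nissila and Kankaala [3] traced this failure to correlations whose length is close to the lag $p$, and observed that the errors on an $L\times L$ lattice recede when $p\gg L^2$. Later work fitted scaling laws to the errors [4], explained their mechanism [5, 6], and computed the outcome of block tests [7], always for particular generators or algorithms. In the other direction, a finite-state simulation is known to be exact if its input is equidistributed in *every* dimension [8, 9]. There are refinements for inputs with an entropy deficit in the limit of long blocks [10], and existence theorems for good inputs to a given chain [11]. To our knowledge, none of these says how large the error can be at a given finite correlation length.

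In this letter we answer that question for all generators and all finite-state simulations. We first prove a *memory bound*, and use it to establish the rule $p\gg L^2$ for single-spin updates, together with a counterpart for the Wolff algorithm. We then derive a *replica formula* for the exact worst-case error at large $p$. It shows that the sensitivity of an algorithm is decided by *damage spreading*, that is, by whether copies driven by the same numbers merge. Finally we apply the formula to the Wolff algorithm and show that the memory bound is sharp. All results are analytical.

The generators considered here produce a sequence $u_1,u_2,\ldots$ from a finite alphabet $A$, possibly from a random seed. *Ideal* numbers are independent and uniform on $A$. We call a generator *$p$-equidistributed* if

$$\lim_{n\to\infty}\frac1n\sum_{s=0}^{n-1}\mathrm{Prob}\,[(u_{s+1},\ldots,u_{s+p})=v]=|A|^{-p}\qquad\text{for all }v\in A^p. \tag{1}$$

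Nothing is assumed about longer blocks. The GFSR generator $u_t=u_{t-p}\oplus u_{t-q}$ with a uniformly random seed satisfies Eq. (1), because its recursion permutes the $p$-tuples. The same holds for additive lagged Fibonacci generators, and for any deterministic periodic sequence in which all $p$-tuples occur equally often.

A simulation has a finite set $\Omega$ of states. Each step reads between one and $m$ successive numbers. The current state and the numbers read so far decide when the step ends and which state follows. With ideal numbers the states $X_0,X_1,\ldots$ form a Markov chain, assumed irreducible, with transition matrix $P$ and equilibrium distribution $\rho$. We write

$$\mathcal E(\psi)=\frac12\sum_{x,y}\rho(x)P(x,y)\,[\psi(x)-\psi(y)]^2,\qquad \gamma=\min_{\psi\ \rm nonconstant}\frac{\mathcal E(\psi)}{\mathrm{Var}_\rho\,\psi}. \tag{2}$$

For a reversible chain $\gamma$ is the spectral gap.

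Now drive the simulation with a generator. The initial state is arbitrary and may depend on the seed. Let $N_T$ count the steps that begin among the first $T$ numbers. Let $(\mu,\bar m)$ be any limit point, as $T\to\infty$, of

$$\Big(\ \mathbb E\sum_{k<N_T}\delta_{X_k}\Big/\mathbb E N_T,\ \ T/\mathbb E N_T\Big).$$

Thus $\mu$ is the distribution sampled by an infinitely long run, pooled over seeds, and $\bar m\le m$ is the mean number of PRN's used per step.

The *memory bound* states that *for every $p$-equidistributed generator with $p\ge m$,*

$$\mathcal E\big(\sqrt{\mu/\rho}\,\big)\le\varepsilon:=\frac{\bar m\,\ln(m|\Omega|)}{p-m+1},\qquad\text{and hence}\qquad \|\mu-\rho\|_{\rm TV}\le\sqrt{\varepsilon/\gamma}. \tag{3}$$

The proof replaces the unknown state at the start of each block by the worst one. This device comes from the classical proofs for normal sequences [9], and a related idea underlies Ref. [12]. We combine it with the Donsker–Varadhan functional [13].

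Fix a function $g$ on $\Omega$, and put $G(x,y)=g(y)-\ln (Pe^g)(x)$ and $\ell=p-m+1$. Take a block $v\in A^p$, a state $x$ and a position $j\in\{1,\ldots,m\}$. Start the simulation in state $x$ at position $j$ of the block. Let $H_{x,j}(v)$ be the sum of $G$ over the steps that begin at positions at most $\ell$. All these steps end inside the block.

For ideal numbers each factor $e^G$ has conditional mean one, so $\mathbb E\,e^{H_{x,j}}=1$ by optional stopping. Jensen's inequality then gives

$$\mathbb E\max_{x,j}H_{x,j}\le\ln\sum_{x,j}\mathbb E\,e^{H_{x,j}}=\ln(m|\Omega|). \tag{4}$$

In the actual run, some step begins among any $m$ consecutive positions. The sum of $G$ over the steps that begin at positions $s+1,\ldots,s+\ell$ is therefore at most $\max_{x,j}H_{x,j}(u_{s+1},\ldots,u_{s+p})$. We add these inequalities for $0\le s<T$. Apart from boundary terms that stay bounded as $T\to\infty$, each step is counted $\ell$ times. By Eqs. (1) and (4),

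$$\ell\;\mathbb E\sum_{k<N_T}G(X_k,X_{k+1})\le T\ln(m|\Omega|)+o(T).$$

The sums of $g(X_{k+1})$ and $g(X_k)$ differ by a bounded amount, so in the limit

$$\sum_x\mu(x)\ln\frac{(Pe^g)(x)}{e^{g(x)}}\ge-\varepsilon .$$

Let $\psi=\sqrt{\mu/\rho}$ and take $e^g=\psi+\delta$. Applying Jensen's inequality and letting $\delta\to0$ gives $\langle\psi,P\psi\rangle_\rho\ge e^{-\varepsilon}$. Hence $\mathcal E(\psi)=1-\langle\psi,P\psi\rangle_\rho\le\varepsilon$. Finally, by the Cauchy–Schwarz inequality,

$$\|\mu-\rho\|_{\rm TV}=\tfrac12\big\langle|\psi-1|(\psi+1)\big\rangle_\rho\le\sqrt{1-\langle\psi\rangle_\rho^2}=\sqrt{\mathrm{Var}_\rho\psi}\le\sqrt{\varepsilon/\gamma}.$$

This proves Eq. (3).

The argument also works when the ideal letters are independent but not uniform. If the block frequencies are only bounded by $C$ times their ideal values, it works with $m|\Omega|$ replaced by $Cm|\Omega|$. This covers maximal-period generators in which the zero tuple occurs once too rarely.

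It also accounts for rounding. Take as letters the intervals into which the thresholds of an algorithm cut $[0,1)$, so that $P$ is exact. If the finite word length inflates their probabilities by at most a factor $1+\eta$, then $C=(1+\eta)^p$, and $\varepsilon$ grows by at most $\bar m\eta p/\ell$. We disregard this separate error below.

We now turn to the Ising model with coupling $K>0$ on a periodic square lattice of $V=L^2$ sites, $L\ge3$. The Metropolis and heat-bath algorithms with random site selection have $m=2$. In the Wolff algorithm one number selects the initial site. The cluster sites are then processed in an order that does not depend on the sign of the cluster, and one number is used for each bond to an aligned neighbor not yet in the cluster. Thus $m\le2V+1$ and $\bar m\le1+4\bar c$, where $\bar c\le V$ is the mean number of spins flipped per step in the actual run.

Our result for the *thermodynamic limit* is the following. *Let $L\to\infty$ at any fixed $K$, with arbitrary $p$-equidistributed generators. Suppose that $p/L^2\to\infty$ for the single-spin algorithms, or that $p/(L^2\bar c)\to\infty$ for the Wolff algorithm. Then every limit point of the translation average of $\mu$ is a Gibbs state, and the sampled energy per site converges to its exact value.* In particular, $p\gg L^4$ always suffices for the Wolff algorithm. No information on autocorrelation times is needed.

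The proof is in the spirit of Holley's free energy method [14]. The hypotheses give $\varepsilon\to0$. Let $\sigma^i$ be the configuration $\sigma$ with spin $i$ reversed. All three algorithms satisfy $P(\sigma,\sigma^i)\ge\kappa/V$ with $\kappa=e^{-8K}/2$. For the Wolff algorithm this is seen by selecting $i$ and rejecting at most four bonds. Equation (3) therefore gives

$$\frac1V\sum_{i,\sigma}\rho(\sigma)[\psi(\sigma)-\psi(\sigma^i)]^2\le\frac{2\varepsilon}{\kappa}.$$

The ratio $R_i(\sigma)=\rho(\sigma^i)/\rho(\sigma)$ depends only on spin $i$ and its neighbors, and is at most $e^{8K}$. Hence $\sum_\sigma\rho(\sigma)[\psi(\sigma)+\psi(\sigma^i)]^2\le2+2e^{8K}\le2/\kappa$. By the Cauchy–Schwarz inequality,

$$\frac1V\sum_{i,\sigma}\big|\mu(\sigma^i)-R_i(\sigma)\mu(\sigma)\big|=\frac1V\sum_{i,\sigma}\rho(\sigma)\big|\psi(\sigma)^2-\psi(\sigma^i)^2\big|\le\frac{2\sqrt\varepsilon}{\kappa}. \tag{5}$$

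Every limit point of the translation average thus satisfies $\langle O(\sigma^i)\rangle=\langle R_iO\rangle$ for all sites $i$ and all local functions $O$. These are the single-site Dobrushin–Lanford–Ruelle equations, which characterize Gibbs states [15]. Onsager's free energy is differentiable in $K$, so all translation invariant Gibbs states have the same energy [15]. This completes the proof.

The condition $p\gg L^2$ cannot be weakened. Consider the generator that repeats $p$ random numbers forever, which satisfies Eq. (1). Under the heat-bath algorithm a given site is never updated with probability at least $(1-1/V)^p$. The runs started from all spins up and all spins down remain ordered by monotonicity. Their magnetizations per site therefore stay a positive distance apart if $p/V$ is bounded. For $K\le K_c$ the Gibbs state is unique, so they cannot both converge to it.

At $K_c$ the memory bound also controls the whole distribution. Lubetzky and Sly [16] proved that the continuous-time heat-bath dynamics on the critical torus has spectral gap at least $L^{-C}$, for an absolute constant $C$. Since $P(\sigma,\sigma^i)\ge\kappa/V$, all three algorithms have $\gamma\ge\kappa L^{-C-2}$. Equation (3) then gives $\|\mu-\rho\|_{\rm TV}\le L^{C'}/\sqrt p$ with an absolute constant $C'$. A lag polynomial in $L$ thus suppresses the errors of Ref. [1] in all bounded observables at once.

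To find the exact worst case, we let $\Omega$ consist of the complete program states at the moments when a number is requested. Then $m=1$, and we write $x\cdot v$ for the state reached from $x$ on reading the word $v$. Ideal letters are uniform from now on. Let $f(x,u)$ be an observable whose ideal equilibrium mean is zero. Its *worst-case error* is

$$B_p(f)=\sup\ \limsup_{n\to\infty}\Big|\frac1n\sum_{t=1}^n\mathbb E f(X_{t-1},u_t)\Big|, \tag{6}$$

where the supremum runs over all $p$-equidistributed generators and all initial states.

Start one replica in every state and feed all of them the same numbers. Let $r=\min_v|\Omega\cdot v|$ be the number of replicas that never merge, known as the coalescence number [17]. We call a set $\Omega\cdot v$ of size $r$ a *minimal image*. The following facts are standard.

Each letter maps a minimal image bijectively onto a minimal image. If $I$ and $J=\Omega\cdot v$ are minimal, then $I\cdot v=J$, because $I\cdot v\subset J$ and the sizes agree. Fix an ordered listing $(y_1,\ldots,y_r)$ of a minimal image, and let $\mathcal Y$ be the set of listings reachable from it. It contains a listing of every minimal image.

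The chain $Y_t=Y_{t-1}\cdot u_t$ on $\mathcal Y$ is irreducible. Indeed, any word can be prolonged to one that permutes the starting set, and a power of that word restores the listing. Let $\nu>0$ be its equilibrium distribution. Each coordinate has marginal $\rho$, so each state occurs in each coordinate.

Put $F(y,u)=(f(y_1,u),\ldots,f(y_r,u))$ and $S_n=\sum_{t\le n}F(Y_{t-1},u_t)$. Since $F$ has mean zero, the Poisson equation has a solution $h:\mathcal Y\to\mathbb R^r$. This means that $D(y,u)=F(y,u)+h(y\cdot u)-h(y)$ has zero average over $u$ for every $y$. For every input,

$$S_n=\sum_{t\le n}D(Y_{t-1},u_t)+h(Y_0)-h(Y_n). \tag{7}$$

For ideal numbers the sum is a martingale. From any start, $S_n/\sqrt n$ is therefore bounded in mean square, and it converges in law to a centered Gaussian vector $Z$ with covariance $|A|^{-1}\sum_{y,u}\nu(y)D(y,u)D(y,u)^{\mathsf T}$.

The *replica formula* states that

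$$\lim_{p\to\infty}\sqrt p\,B_p(f)=\Gamma:=\mathbb E\max_{1\le j\le r}Z_j. \tag{8}$$

*The same limit is obtained if only deterministic periodic generators and one prescribed initial state are allowed. If $\Gamma=0$, then*

$$B_p(f)\le2\|f\|_\infty\,q_p, \tag{9}$$

*where $q_p$ is the probability that $p-1$ ideal letters leave more than $r$ distinct replicas.* This probability decays exponentially, since one occurrence of a fixed word with minimal image is enough. The worst-case error is thus either exponentially small or of exact order $p^{-1/2}$.

We begin with the upper bound in Eq. (8). Averaging over blocks as in the proof of Eq. (3), the long-run mean of $f$ is at most

$$\frac1p\,\mathbb E\max_{x\in\Omega}\sum_{t=1}^pf(x\cdot u_1\cdots u_{t-1},u_t), \tag{10}$$

where the numbers are now ideal. Let $t_*$ be the first time at which only $r$ replicas remain. It has finite mean. Moving the summation range to $t_*<t\le t_*+p$ changes each sum by at most $2\|f\|_\infty t_*$. The shifted sums are the coordinates of a copy of $S_p$, started from some point of $\mathcal Y$. Hence Eq. (10) equals $[\Gamma+o(1)]/\sqrt p$. The same holds for $-f$, because $Z$ is symmetric.

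For the lower bound we construct a generator that steers the simulation onto whichever replica will have the largest sum over the next $p$ numbers. The difficulty is to keep Eq. (1) exact. Consider the directed graph in which $(y;u_1,\ldots,u_p)\in\mathcal Y\times A^p$ is an edge

$$(y;u_1,\ldots,u_{p-1})\longrightarrow(y\cdot u_1;u_2,\ldots,u_p).$$

We call a function on the edges *balanced* if inflow equals outflow at every vertex. The same definitions apply with $\Omega$ in place of $\mathcal Y$. On an edge, $S_p$ denotes the sum obtained from $Y_0=y$ and the given letters.

Balanced functions can be obtained from Nagaev's twisted transfer matrix [18],

$$\Lambda_\theta(y,y')=\frac1{|A|}\sum_{u:\ y\cdot u=y'}e^{i\theta\cdot F(y,u)},\qquad\theta\in\mathbb R^r.$$

The eigenvalue $1$ of $\Lambda_0$ is simple. For small $\theta$ it continues to an eigenvalue $\lambda_\theta$, with smooth left and right eigenvectors $\alpha_\theta$ and $\beta_\theta$ such that $\alpha_0=\nu$ and $\beta_0=1$. Define

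$$W_\theta(y;u_1,\ldots,u_p)=|A|^{-p}\,\alpha_\theta(y)\,e^{i\theta\cdot S_p}\,\beta_\theta(y\cdot u_1\cdots u_p). \tag{11}$$

The outflow from a vertex is evaluated with $\Lambda_\theta\beta_\theta=\lambda_\theta\beta_\theta$, and the inflow with $\alpha_\theta\Lambda_\theta=\lambda_\theta\alpha_\theta$. Both equal $\lambda_\theta$ times the expression (11) for the $p-1$ letters of that vertex. Thus $W_\theta$ is exactly balanced. Moreover $W_0=\nu(y)|A|^{-p}$ and

$$W_\theta/W_0=e^{i\theta\cdot S_p}[1+O(|\theta|)],$$

uniformly in $p$ and in the edge.

Next fix $\delta>0$. There are real trigonometric polynomials $\phi_j(z)=\sum_\xi c_{j\xi}e^{i\xi\cdot z}$ on $\mathbb R^r$ such that

$$\inf_z\phi_j(z)>0,\qquad\sum_j\phi_j=1,\qquad\sum_j\mathbb E\,Z_j\phi_j(Z)\ge\Gamma-\delta. \tag{12}$$

To obtain them, start from $e^{\omega z_j}/\sum_ke^{\omega z_k}$ with $\omega$ large. Replace each $z_k$ by a continuous periodic function that equals $z_k$ on a long interval about zero. Then take Fejér means, which converge uniformly and preserve the first two properties.

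Now set

$$Q_j=\mathrm{Re}\sum_\xi c_{j\xi}\,W_{\xi/\sqrt p}=W_0\,\big[\phi_j(S_p/\sqrt p)+O(p^{-1/2})\big]. \tag{13}$$

Each $Q_j$ is balanced, and strictly positive for large $p$. Since $\sum_jc_{j\xi}$ is $1$ for $\xi=0$ and vanishes otherwise, $\sum_jQ_j=W_0$ exactly. For $x\in\Omega$ and $v\in A^p$ put

$$Q(x;v)=\sum_j\ \sum_{y:\ y_j=x}Q_j(y;v).$$

Then $Q$ is balanced and strictly positive, and $\sum_xQ(x;v)=|A|^{-p}$ for every $v$.

By balance, all $p$ terms of the coordinate $S_{p,j}$ have the same sum against $Q_j$. Therefore

$$\sqrt p\sum_{x,v}Q(x;v)f(x,v_1)=\sum_j\sum_{y,v}Q_j(y;v)\frac{S_{p,j}}{\sqrt p}\ \longrightarrow\ \sum_j\mathbb E\,Z_j\phi_j(Z)\ge\Gamma-\delta. \tag{14}$$

The limit follows from Eq. (13), the central limit theorem and the mean square bound.

It remains to turn $Q$ into a generator. Balance and the marginal condition are linear equations with rational coefficients. We may thus take $Q$ rational and still positive, with an arbitrarily small change in Eq. (14). Multiply $Q$ by a common denominator, and give each edge the resulting number of copies.

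This multigraph is balanced, and it is strongly connected because the simulation is irreducible. It therefore has an Euler circuit, which we start at a vertex containing the prescribed initial state. The first letters of its successive edges form a periodic sequence in which all $p$-tuples occur equally often. The simulation driven by this sequence follows the circuit, and its mean of $f$ is $\sum Q(x;v)f(x,v_1)$. Since $\delta$ was arbitrary, Eq. (8) follows.

To prove Eq. (9), suppose that $\Gamma=0$. The $Z_j$ are centered, so they coincide almost surely. Since $\nu>0$, all coordinates of $D$ then coincide identically. By Eq. (7), the coordinates of $S_n$ differ by a bounded amount for *every* input.

Choose $Y_0\in\mathcal Y$ with first coordinate $X_0$. The long-run mean of $f$ equals that of $\bar f_t=r^{-1}\sum_jf(Y_{t-1,j},u_t)$, which depends only on $u_t$ and the unordered set $Y_{t-1}$. Whenever the preceding $p-1$ letters have a minimal image, that set is this image, as in coupling from the past [19]. Define $\Phi$ on $A^p$ as the resulting value of $\bar f_t$ on such blocks, and as zero on the others.

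By Eq. (1), the long-run mean of $\bar f_t$ is within $\|f\|_\infty q_p$ of the uniform average of $\Phi$. This holds in particular for ideal numbers, for which the mean is zero. Subtracting the two estimates gives Eq. (9).

We next apply the formula to the Wolff algorithm at fixed $L$, with a bond probability in $(0,1)$ that is a multiple of $1/|A|$. Here $r=2$. Reversal of all spins commutes with the program and fixes no state, so the replicas $x$ and $-x$ never merge. To see that all others do, we give a word of the type used by Černý [20].

Let $a$ be a letter that accepts a bond, and $b$ a letter that rejects one. On reading $aaa\cdots$, every replica finishes its current step and then repeatedly flips the whole like-spin domain of the site selected by $a$. Each flip enlarges this domain, until the lattice is uniform. From then on every step reads exactly $V$ letters. Up to spin reversal, a replica is now described by the number $j\in\{0,\ldots,V-1\}$ of letters read in its current step.

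Feed the word $w=b\,a^{2V-1}$. If $j=0$, the letter $b$ only selects a site, and the replica returns to $j=0$. If $j>0$, one bond is rejected. No single bond disconnects the torus, so the cluster still covers it, but the step now reads $V+1$ letters. The replica therefore ends at $j-1$. After $w^{V-1}$ only two states remain, which proves $r=2$.

For a spin observable $O$, take $f=O-\langle O\rangle$ at the start of a step and $f=0$ elsewhere, where $\langle O\rangle$ is the exact equilibrium average. The error in the average over cluster flips is $\bar m$ times the error in $f$. If $O$ is even under spin reversal, then $Z_1=Z_2$. By Eq. (9), *the errors in the energy and in all other even observables decay exponentially with $p$*, at a rate depending on $L$ and $K$. The same argument, applied to the indicator of the start of a step, shows that $\bar m$ converges exponentially to its ideal value $m_0$.

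For the magnetization $M$ we have instead $Z_2=-Z_1$, so that $\Gamma=\mathbb E|Z_1|$. The asymptotic variance per step is $2\tau_M\langle M^2\rangle$, where $\tau_M=\frac12+\sum_{t\ge1}C_M(t)$ is the integrated autocorrelation time with ideal numbers. The variance per number is smaller by the factor $m_0$. Hence

$$\lim_{p\to\infty}\sqrt p\ \sup\,\Big|\sum_\sigma\mu(\sigma)M(\sigma)\Big|=2\sqrt{\frac{m_0\,\tau_M\langle M^2\rangle}{\pi}}. \tag{15}$$

Integrated autocorrelation times, used in Ref. [3] to detect correlations, thus also set the size of the worst error that correlations can cause in $M$.

The replica formula further shows that the memory bound is sharp. Consider the Metropolis algorithm at $K=0$, where each letter names one of $V$ sites and flips it. Here $m=1$ and $\gamma=2/V$, so the bound on $\|\mu-\rho\|_{\rm TV}$ in Eq. (3) is $V\sqrt{\ln2/(2p)}$.

No replicas merge, and the products $\sigma_I=\prod_{i\in I}\sigma_i$ are orthogonal eigenfunctions of $P$. For $f=\sum_I\hat f_I\sigma_I$, the replica started in $x$ therefore has $Z_x=\sum_I\hat f_Ix_I\zeta_I$, with independent centered Gaussians $\zeta_I$. A single spin has autocorrelation function $(1-2/V)^t$, so $\mathrm{Var}\,\zeta_{\{i\}}=V-1$.

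Take $V$ odd and $f=\mathrm{sgn}\sum_i\sigma_i$. Choosing $x_i=\mathrm{sgn}\,\zeta_{\{i\}}$ gives

$$\Gamma\ge\sqrt{\frac{2(V-1)}{\pi}}\ \Big\langle\Big|\sum_i\sigma_i\Big|\Big\rangle\sim\frac{2V}{\pi}\qquad(V\to\infty).$$

For large $V$ and then large $p$, some generator thus has $\|\mu-\rho\|_{\rm TV}\ge[1-o(1)]V/(\pi\sqrt p)$. This is within a factor $\pi\sqrt{\ln2/2}<2$ of Eq. (3).

In conclusion, the correlation length measured in Ref. [3] gives by itself a guarantee for every finite-state simulation. The error is small once $p$ greatly exceeds the memory $\ln(m|\Omega|)$ times the number $\bar m/\gamma$ of PRN's used in one relaxation time. For local Ising observables under random single-spin updates, $p\gg L^2$ is already enough. At large $p$ the best possible guarantee is given by Eqs. (8) and (9).

Finally, we note the limits of these results. They concern the worst generator satisfying Eq. (1). Our extremal sequences are not claimed to be linear, and a particular GFSR generator may do much better. The bounds give no numerical information on R250 at $L=16$, where $p<m$. For the critical Wolff algorithm we have not decided whether $p\gg L^2$ alone is sufficient.
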